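\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Think Stationary: A Short Analysis for the Temp Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Temp Secretary Problem}, candidates arrive at uniformly random times in $[0,1]$, a contract lasts for time $\gamma$, and at most $B$ contracts may run at once. Kesselheim and T\"onnis proved by two different arguments that their scaling algorithm has competitive ratio at least $\frac12 - O(\sqrt{\gamma})$ and at least $1 - O(1/\sqrt{B}) - O(\sqrt{\gamma})$. We give one short, self-contained proof of the bound
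\[
\frac{\sqrt{B}}{1+\sqrt{B}} \cdot \frac{1}{1+\gamma} - 3\sqrt{\frac{\gamma}{B}} \enspace,
\]
which implies both of their guarantees for all $B$ and $\gamma$, with smaller error terms.

The proof counts items and ignores their values. Because the algorithm keeps as many of its tentative items as possible, it suffices to exhibit any one large feasible subset of them. We obtain this subset from a selection process that is stationary from the start.
\end{abstract}

\section{Introduction}

A firm that hires on fixed-term contracts gets each position back after a while. Filling a position with a mediocre candidate therefore does only temporary harm: it blocks the better candidates who show up before the contract ends. The firm has to weigh this risk against the cost of leaving the position empty.

Fiat et al.~\cite{FGKN15} formalized this trade-off as the \emph{temp secretary problem}. There are $n$ items with adversarial values $v_1, \ldots, v_n \geq 0$ and independent arrival times $\tau_1, \ldots, \tau_n$, uniform on $[0,1]$. An online algorithm learns of an item when it arrives and must accept or reject it on the spot. Given a duration $\gamma \in (0,1]$ and an integer capacity $B \geq 1$, a set of items is \emph{feasible} if no $B+1$ of them arrive within a time span shorter than $\gamma$. The accepted set $\ALG$ has to be feasible. Write $v(S) = \sum_{j \in S} v_j$ and let $\OPT$ be a feasible set of maximum value. The algorithm is \emph{$c$-competitive} if $\Ex{v(\ALG)} \geq c \, \Ex{v(\OPT)}$ on every instance.

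The main result of Kesselheim and T\"onnis~\cite[Theorems 2 and 4 of the arXiv version]{KT16} is that their \emph{scaling algorithm} has competitive ratio at least
\begin{equation}\label{eq:kt}
\frac12\left(1 - \frac72 \sqrt{\gamma} - \frac{37}{2}\sqrt{\frac{\gamma}{B}} - \gamma\right)
\quad\text{and}\quad
1 - \frac{4}{\sqrt{B}} - \frac{41}{2}\sqrt{\frac{\gamma}{B}} - 3\gamma - O\left(\frac1B\right) \enspace.
\end{equation}

\subsection{Our Contribution}

We give a simpler proof of this result for the same algorithm. It yields the single bound
\[
\frac{1-\beta}{1+\gamma} - 3\sqrt{\frac{\gamma}{B}} \enspace,
\qquad\text{where}\qquad
\beta = \frac{B^B/B!}{\sum_{x=0}^B B^x/x!} \leq \frac{1}{1+\sqrt{B}} \enspace.
\]
In particular, the competitive ratio is at least
\begin{equation}\label{eq:ours}
\frac12\left(1 - 6\sqrt{\frac{\gamma}{B}} - \gamma\right)
\quad\text{and}\quad
1 - \frac{1}{\sqrt{B}} - 3\sqrt{\frac{\gamma}{B}} - \gamma \enspace,
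\end{equation}
which dominates \eqref{eq:kt} term by term. The gain is also visible for small capacities. For $B = 2$ and $\gamma \to 0$, the guarantee rises from $\frac12$ to $\frac35$.

The analysis in~\cite{KT16} follows the value collected over time, so it needs to know when tentative selections are blocked. It bounds the tentative value through a sampling theorem for packing LPs~\cite{KRTV14}. It then bounds blocking in two ways, by an induction over fractional feasibility variables and by the maximum of a random walk. Each of the two bounds is summed over its own partition of time into blocks.

Our proof needs none of these steps. After a swap argument, only the \emph{total number} of blocked items matters. The algorithm minimizes this number, so we may replace its selection by any other feasible one. We choose a selection that has the same distribution in every window of length $\gamma$, and read off the loss from this distribution. The only outside facts used are Chebyshev's sum inequality, the Cauchy--Schwarz inequality, and the Poisson limit of the binomial distribution.

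\subsection{Related Work}

Fiat et al.~\cite{FGKN15} adapted Kleinberg's algorithm for the multiple-choice secretary problem~\cite{K05} to temporary contracts. Their guarantees resemble \eqref{eq:kt} but have additional logarithmic factors. They also proved that no algorithm beats $\frac{1+\gamma}{2}$ for $B=1$. Their analysis already uses that greedy selection finds a largest feasible set, whose size they estimate through random interval graphs.

From Kesselheim and T\"onnis~\cite{KT16} we take the algorithm, the benchmark $\OPT^\ast$, and the idea of dominating the tentative selections by independent coins, going backwards in time. Their paper also treats packing constraints and unequal durations with other algorithms. We do not revisit these extensions.

Reducing values to counts by monotonicity is a known device for secretary problems, see Buchbinder et al.~\cite{BJS14}. Albers and Ladewig~\cite{AL19} carry it out with a swap and Chebyshev's sum inequality, as we do in Lemma~\ref{lemma:counting}.

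The number $\beta$ is Erlang's loss probability~\cite{E17} for $B$ servers under load $B$. Sevastyanov~\cite{S57} showed that Erlang's formula holds for general service times, and the stationary process in Lemma~\ref{lemma:blocked} is a discrete form of the case of constant service times. Elementary estimates of the formula, like the one in Lemma~\ref{lemma:erlang}, have a long history, see for example Harel~\cite{H88}. Aminian et al.~\cite{ANN26} start greedy selection from a simulated stationary state to design contention resolution schemes. They obtain the constant $1-\beta$ for uniform matroids and apply it to reusable resources in a Bayesian model. For us, the simulated start occurs only in the analysis. What is new here is the combination of these ideas, and we prove each of them in the form we need.

\section{The Temp Secretary Problem}

Number the items so that $v_1 \geq \dots \geq v_n$. Ties are broken by this fixed order, so ``better'' means ``of smaller index''. We ignore the null event that two arrival times coincide or one of them is $0$. Set
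\[
\lambda = B/\gamma \qquad\text{and}\qquad k = B \lceil 1/\gamma \rceil \enspace,
\qquad\text{so that}\qquad \lambda \leq k \leq (1+\gamma)\lambda \enspace.
\]
Since $\lceil 1/\gamma \rceil$ half-open intervals of length $\gamma$ cover $(0,1]$, a feasible set has at most $k$ items. Hence $v(\OPT) \leq v(\OPT^\ast)$, where $\OPT^\ast$ consists of the best $\min\{n,k\}$ items.

The \emph{rank} of an item is one plus the number of better items that arrive before it. Item $j$ is \emph{tentative} if its rank is at most $\lfloor \lambda \tau_j \rfloor$, and $T$ denotes the set of tentative items. Algorithm~\ref{alg:scaling} accepts tentative items whenever there is room. We call the items in $T \setminus \ALG$ \emph{blocked}.

\begin{algorithm}[h]
\caption{The scaling algorithm of Kesselheim and T\"onnis~\cite{KT16}\label{alg:scaling}}
$\ALG := \emptyset$\;
\ForEach{item $j$, in order of arrival}{
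  \If{$j$ has rank at most $\lfloor \lambda \tau_j \rfloor$ and $\ALG \cup \{j\}$ is feasible}{
    add $j$ to $\ALG$\;
  }
}
\end{algorithm}

In Section~\ref{sec:preliminaries}, we reduce the analysis to counting the best $k$ items that are accepted, and show that most of these $k$ items are tentative. In Section~\ref{sec:general}, we count the blocked items and conclude.

\subsection{Analysis Preliminaries}
\label{sec:preliminaries}

We start with the usual property of greedy interval scheduling.

\begin{lemma}\label{lemma:greedy}
Every feasible set $Y \subseteq T$ satisfies $|Y| \leq |\ALG|$.
\end{lemma}

\begin{proof}
Let $s_1 < s_2 < \dots$ be the arrival times in $Y$. We show by induction that the algorithm makes its $i$-th acceptance by time $s_i$. Suppose it has not done so before $s_i$. If $i > B$, its first $i-B$ acceptances took place by time $s_{i-B} \leq s_i - \gamma$. So in any case fewer than $B$ acceptances lie in $(s_i - \gamma, s_i)$, and the tentative item arriving at $s_i$ is accepted.
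\end{proof}

The next lemma removes the values from the problem.

\begin{lemma}\label{lemma:counting}
If $\Ex{|\ALG \cap [k]|} \geq ck$ for all $n \geq k$, then $\Ex{v(\ALG)} \geq c \, v(\OPT^\ast)$ for all $n$.
\end{lemma}

\begin{proof}
Let $a_j = \Pr{j \in \ALG}$. Suppose item $j+1$ is accepted at time $t$, and rerun the algorithm with $\tau_j$ and $\tau_{j+1}$ swapped. At most one of these two items arrives before $t$, and they compare alike to all other items. So before $t$, both runs see the same ranks at the same times and make the same decisions. At time $t$, the rank of $j$ in the second run is at most the rank of $j+1$ in the first, so $j$ is accepted. The swap preserves the distribution of arrival times, and therefore $a_j \geq a_{j+1}$.

With $m = \min\{n,k\}$, Chebyshev's sum inequality for the non-increasing sequences $(a_j)$ and $(v_j)$ gives
\[
\Ex{v(\ALG)} \geq \sum_{j=1}^m a_j v_j \geq \frac1m \sum_{j=1}^m a_j \sum_{j=1}^m v_j = \frac{\Ex{|\ALG \cap [m]|}}{m} \, v(\OPT^\ast) \enspace.
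\]
This settles the case $n \geq k$. If $n < k$, append $k-n$ worse items and let $\ALG'$ be the output on the larger instance. The ranks of the original items do not change, so $\ALG' \cap [n]$ is a feasible subset of $T$. By Lemma~\ref{lemma:greedy} and the monotonicity of acceptance probabilities in the larger instance,
\[
\Ex{|\ALG|} \geq \Ex{|\ALG' \cap [n]|} \geq \frac{n}{k} \, \Ex{|\ALG'|} \geq cn \enspace. \qedhere
\]
\end{proof}

One of the best $k$ items can be lost in two ways: it is not tentative, or it is blocked. The first loss is a binomial deviation.

\begin{lemma}\label{lemma:tentative}
For $n \geq k$, we have $\Ex{|[k] \setminus T|} \leq k - \lambda + 3\sqrt{k}$.
\end{lemma}

\begin{proof}
Fix $t \in (0,1]$, let $r = \lfloor \lambda t \rfloor$, and let $Z_j$ be the number of items in $[j]$ that arrive by time $t$. Given $\tau_j = t$, item $j$ fails to be tentative exactly if $Z_{j-1} \geq r$. Moreover, $(Z_k - r)^+$ counts the items $j \in [k]$ with $\tau_j \leq t$ and $Z_{j-1} \geq r$, and these two events are independent. Hence
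\[
\sum_{j=1}^k \Pr{j \notin T \mid \tau_j = t} = \sum_{j=1}^k \Pr{Z_{j-1} \geq r} = \frac{\Ex{(Z_k - r)^+}}{t} \enspace.
\]
Now write $Z_k - r = (k-\lambda)t + (Z_k - kt) + (\lambda t - r)$. As $Z_k$ has mean $kt$ and variance at most $kt$, we have $\Ex{(Z_k - kt)^+} = \frac12 \Ex{|Z_k - kt|} \leq \frac12\sqrt{kt}$. Also, $0 \leq \lambda t - r \leq \min\{1, kt\} \leq \sqrt{kt}$. So the displayed sum is at most $k - \lambda + \frac32 \sqrt{k/t}$. Integrating over $t$ gives the claim.
\end{proof}

The second loss will be expressed through a Poisson variable of mean $B$ conditioned on being at most $B$. Call this conditioned variable $X$, and note that $\beta = \Pr{X = B}$.

\begin{lemma}\label{lemma:erlang}
We have $\Ex{B - X} = B\beta$ and $\beta \leq 1/(1+\sqrt{B})$.
\end{lemma}

\begin{proof}
Let $I = B - X$ and $\pi_i = \Pr{I = i}$, so that $\pi_0 = \beta$. For $0 \leq i \leq B$ we have $B\pi_{i+1} = (B-i)\pi_i$, that is, $i\pi_i = B(\pi_i - \pi_{i+1})$. Summing these identities with weights $1$ and with weights $i$ gives $\Ex{I} = B\beta$ and $\Ex{I^2} = B(1-\beta)$. By Cauchy--Schwarz,
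\[
(B\beta)^2 = \Ex{I}^2 \leq \Pr{I > 0} \, \Ex{I^2} = B(1-\beta)^2 \enspace,
\]
so $\sqrt{B} \, \beta \leq 1 - \beta$.
\end{proof}

\subsection{General Analysis}
\label{sec:general}

The following theorem covers small and large capacities at once.

\begin{theorem}\label{theorem:main}
For every $B \geq 1$, every $\gamma \in (0,1]$, and every instance, Algorithm~\ref{alg:scaling} satisfies
\[
\Ex{v(\ALG)} \geq \left( \frac{1-\beta}{1+\gamma} - 3\sqrt{\frac{\gamma}{B}} \right) v(\OPT^\ast) \enspace.
\]
In particular, its competitive ratio is at least each of the expressions in \eqref{eq:ours}, and hence in \eqref{eq:kt}.
\end{theorem}

What is still missing is a bound on the number of blocked items.

\begin{lemma}\label{lemma:blocked}
We have $\Ex{|T \setminus \ALG|} \leq \lambda\beta$.
\end{lemma}

\begin{proof}
Fix an integer $w > B$ and put $p = B/w$. Cut $(0,1]$ into $N = \lceil w/\gamma \rceil$ half-open \emph{slots} of length $\gamma/w$, the last one possibly shorter. Let $c_i \in \{0,1\}$ indicate that slot $i$ contains a tentative item.

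\medskip\noindent\emph{Independent coins.}
Let $t$ be the right end of slot $i$, and condition on which items arrive after $t$ and when. This fixes $c_{i+1}, \ldots, c_N$. The arrival times of the remaining items are independent and uniform on $(0,t]$. If $c_i = 1$, then one of the best $\lfloor \lambda t \rfloor$ remaining items arrives in slot $i$, since otherwise all of them precede the slot and every rank in the slot is too large. By a union bound, the conditional probability $q_i$ of $c_i = 1$ is at most $\lambda t \cdot \frac{\gamma/w}{t} = p$.

Set $b_i = 1$ if $c_i = 1$ or if a fresh coin of bias $(p - q_i)/(1 - q_i)$ shows heads, and $b_i = 0$ otherwise. Then $b_i \geq c_i$, and $\Pr{b_i = 1 \mid b_{i+1}, \ldots, b_N} = p$. So $b_1, \ldots, b_N$ are independent Bernoulli($p$) variables.

\medskip\noindent\emph{A stationary selection.}
Let $\mu$ be the distribution of $w+1$ independent Bernoulli($p$) bits conditioned on having at most $B$ ones. Draw $(y_{-w}, \ldots, y_0)$ from $\mu$, independently of everything else, and for $i = 1, \ldots, N$ set
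\[
y_i = \begin{cases} b_i & \text{if } y_{i-w} + \dots + y_{i-1} < B \enspace, \\ 0 & \text{otherwise} \enspace. \end{cases}
\]
This rule is exactly the conditional distribution, under $\mu$, of one bit given the other $w$ bits. So the step from $(y_{i-w-1}, \ldots, y_{i-1})$ to $(y_{i-w}, \ldots, y_i)$ redraws the oldest bit from its conditional distribution and then moves it to the end. Redrawing preserves $\mu$, and so does permuting the bits. Thus any $w+1$ consecutive bits have distribution $\mu$. In particular, $\Ex{y_i} = \Ex{X_w}/(w+1)$, where $X_w$ is the number of ones under $\mu$.

\medskip\noindent\emph{Counting.}
Form $Y \subseteq T$ by taking one tentative item from every slot with $c_i = y_i = 1$. A time span shorter than $\gamma$ meets at most $w+1$ consecutive slots, so $Y$ is feasible. Lemma~\ref{lemma:greedy} gives $|T \setminus \ALG| \leq |T \setminus Y|$. The number of items of $T \setminus Y$ in slot $i$ is at most $b_i - y_i$ plus the number of pairs of items in that slot. Two given items share a slot with probability at most $\gamma/w$, so
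\[
\Ex{|T \setminus \ALG|} \leq \left\lceil \frac{w}{\gamma} \right\rceil \left( \frac{B}{w} - \frac{\Ex{X_w}}{w+1} \right) + \frac{n^2\gamma}{w} \enspace.
\]
The left side does not depend on $w$. As $w \to \infty$, the binomial distribution with parameters $w+1$ and $B/w$ tends to the Poisson distribution of mean $B$, so $\Ex{X_w} \to \Ex{X}$. The right side therefore tends to $\Ex{B - X}/\gamma$, which equals $\lambda\beta$ by Lemma~\ref{lemma:erlang}.
\end{proof}

It remains to add up the two losses.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For $n \geq k$, Lemmas~\ref{lemma:tentative} and~\ref{lemma:blocked} give
\[
\Ex{|\ALG \cap [k]|} \geq k - \Ex{|[k] \setminus T|} - \Ex{|T \setminus \ALG|} \geq (1-\beta)\lambda - 3\sqrt{k} \enspace.
\]
Since $\lambda \leq k \leq (1+\gamma)\lambda$, this is at least $\bigl(\frac{1-\beta}{1+\gamma} - 3\sqrt{\gamma/B}\bigr) k$, and Lemma~\ref{lemma:counting} yields the stated inequality. For \eqref{eq:ours}, use $\frac{1}{1+\gamma} \geq 1 - \gamma$ together with $\beta \leq \frac12$ and $\beta \leq 1/\sqrt{B}$, both of which follow from Lemma~\ref{lemma:erlang}.
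\end{proof}

\section{Future Work}

For $B = 1$, the limit $1 - \beta = \frac12$ of our bound as $\gamma \to 0$ is best possible~\cite{FGKN15}. We do not know whether an online algorithm can exceed $1-\beta$ in this limit when $B \geq 2$. The benchmark $\OPT^\ast$ can be noticeably more valuable than $\OPT$, so a direct comparison with $\OPT$ might leave room for this.

It would also be interesting to find equally short proofs for the two extensions in~\cite{KT16}. With packing constraints or unequal durations, greedy acceptance no longer maximizes the number of accepted items, so Lemma~\ref{lemma:greedy} would need a substitute.

\end{document}
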